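\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B^d}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Mixed volumes of ellipsoids and the recovery of semiaxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express every mixed volume of $r+1$ ellipsoids in $\R^d$, with arbitrary axes and multiplicities, as an $r$-fold integral of an explicit algebraic function, and we show that fewer integrations never suffice. The case $r=1$ is the formula of Gusakova, Spodarev and Zaporozhets for the intrinsic volumes. As an application we prove that an ellipsoid $\cE$ in Hilbert space is determined by its intrinsic volumes. A relative error $\eps$ in these data changes the semiaxes by at most
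\[
C\,V_1(\cE)\,\frac{\log\log(1/\eps)}{(\log(1/\eps))^{3/2}},
\]
and this is sharp up to the absolute constant $C$. In $\R^d$ the optimal H\"older exponent is $1/d$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K_0,\dots,K_r\subset\R^d$ be non-empty compact convex sets. By Minkowski's theorem,
\[
|\rho_0K_0+\dots+\rho_rK_r|_d=\sum_{k_0+\dots+k_r=d}\frac{d!}{k_0!\cdots k_r!}\,V(K_0[k_0],\dots,K_r[k_r])\,\rho_0^{k_0}\cdots\rho_r^{k_r},\qquad \rho_i\ge0 .
\]
The coefficients $V(\cdot)$ are the \emph{mixed volumes}. Let $\B$ be the unit ball and $\kappa_k=|\mathbb B^k|_k$. The \emph{intrinsic volumes} are the special case
$V_k(K)=\binom dk\kappa_{d-k}^{-1}V(\B[d-k],K[k])$.

For an ellipsoid $\cE$ with semiaxes $a_1,\dots,a_d$, Gusakova, Spodarev and Zaporozhets \cite{GSZ} proved that
\begin{equation}\label{gsz}
V_k(\cE)=\kappa_k\sum_{i}a_i^2s_{k-1}^{(i)}\int_0^\infty\frac{t^{k-1}\dd t}{(1+a_i^2t^2)\prod_j\sqrt{1+a_j^2t^2}},\qquad 1\le k\le d,
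\end{equation}
where $s_{k-1}^{(i)}$ is the elementary symmetric function of degree $k-1$ in the numbers $a_j^2$, $j\neq i$. Kabluchko, Marynych and Prochno \cite{KMP} extended this to weighted $\ell_p$-balls. After a linear map, \eqref{gsz} gives the mixed volumes of any two ellipsoids. Three or more ellipsoids cannot in general be diagonalized simultaneously. For them one has Barvinok's bounds \cite{Bar}, the Gaussian determinant representation \cite{KZ12}, and integrals over the sphere \cite{CS}, whose dimension grows with $d$.

Our first result covers any number of ellipsoids. For a positive semidefinite matrix $A$ put $\cE_A=A^{1/2}\B$. Given such matrices $A_0,\dots,A_r$, with $A_0$ invertible, and given $t,z\in\R^r$ with $z$ near $0$, set
\[
S=A_0+\sum_{i=1}^rt_i^2A_i,\qquad Z=A_0+\sum_{i=1}^rz_iA_i,\qquad
\Sigma_{ij}=\delta_{ij}A_i-t_it_jA_iS^{-1}A_j .
\]
Let $\Sigma=(\Sigma_{ij})_{i,j=1}^r$ and $B_{ij}=\frac12(e_ie_j^\top+e_je_i^\top)\otimes Z^{-1}$, both of size $rd\times rd$. Define the rational function
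\begin{equation}\label{Phi}
\Phi(t,z)=\sum_{\sigma,\tau}\sgn\sigma\prod_{\text{cycles }(i_1\dots i_l)\text{ of }\tau}2^{l-1}\tr\big(B_{i_1\sigma(i_1)}\Sigma\cdots B_{i_l\sigma(i_l)}\Sigma\big),
\end{equation}
where $\sigma,\tau$ run over the permutations of $\{1,\dots,r\}$. The number of terms does not depend on $d$. Square brackets before a function denote its Taylor coefficient at $z=0$.

\begin{theorem}\label{T1}
Let $r\ge1$, $k_0\ge0$, $k_1,\dots,k_r\ge1$ and $k_0+\dots+k_r=d$. Then
\[
V(\cE_{A_0}[k_0],\dots,\cE_{A_r}[k_r])=\frac{\prod_{i=0}^rk_i!\,\kappa_{k_i}}{d!}\int_{(0,\infty)^r}\frac{[z_1^{k_1-1}\cdots z_r^{k_r-1}]\big(\Phi(t,z)\det Z\big)}{\sqrt{\det S}}\prod_{i=1}^rt_i^{k_i-1}\dd t ,
\]
and the integrand is non-negative.
\end{theorem}

If all the given ellipsoids are degenerate, one adjoins $A_0=I$ with $k_0=0$, at the cost of one more integration. For full-dimensional ellipsoids the number of integrations is the least possible, whatever the multiplicities.

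\begin{theorem}\label{T2}
Let $r\ge1$, $k_0,\dots,k_r\ge1$ and $k_0+\dots+k_r=d$. Suppose that $f$ is a real semialgebraic function such that, for all positive definite $A_0,\dots,A_r$,
\[
V(\cE_{A_0}[k_0],\dots,\cE_{A_r}[k_r])=\int_{\R^n}f(A_0,\dots,A_r,t)\dd t,
\]
the integral being absolutely convergent. Then $n\ge r$.
\end{theorem}

We turn to the inverse problem. Gusakova and Zaporozhets conjectured that an ellipsoid in $\R^d$ is determined by its intrinsic volumes. Petrov and Tarasov \cite{PT} proved this for $d=3$. Myroshnychenko, Tatarko and Yaskin \cite{MTY} recently proved it for every finite $d$, starting from \eqref{gsz}. Their proof ends with the invertibility of a finite matrix, so it neither covers infinite dimension nor gives an error estimate. We settle both points.

For $a_1\ge a_2\ge\dots\ge0$ consider the ellipsoid $\cE=\{(a_ix_i)_{i\ge1}:\sum x_i^2\le1\}\subset\ell^2$. As usual, $V_k(\cE)$ is the supremum of $V_k$ over its finite-dimensional compact convex subsets. These numbers are finite exactly when $\sum a_i^2<\infty$ (see \cite{KZ16}), which we assume throughout. A tilde marks the quantities attached to a second ellipsoid $\tE$.

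\begin{theorem}\label{T3}
Formula \eqref{gsz} holds for every ellipsoid in $\ell^2$ and every $k\ge1$. If $V_k(\cE)=V_k(\tE)$ for all $k$, then $a_i=\tilde a_i$ for all $i$.
\end{theorem}

Call $\cE$ and $\tE$ \emph{$(\eps,n)$-close} if $e^{-\eps}V_k(\cE)\le V_k(\tE)\le e^\eps V_k(\cE)$ for $1\le k\le n$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{T4}
{\rm(a)} Let $0<\eps\le e^{-e}$. If $\cE,\tE\subset\ell^2$ are $(\eps,n)$-close for some $n\ge\eps^{-1/2}$, then
\[
\sup_i|a_i-\tilde a_i|\le C\,V_1(\cE)\,\frac{\log\log(1/\eps)}{(\log(1/\eps))^{3/2}} .
\]
For each such $\eps$ there are finite-dimensional ellipsoids with $V_1(\cE)>0$ which are $(\eps,n)$-close for all $n$ and satisfy the reverse inequality with $c$ in place of $C$.

{\rm(b)} Let $0<\eps<1$. If two $d$-dimensional ellipsoids are $(\eps,d)$-close, then
\[
\min\Big\{1,\ \max_{i\le d}\big|\log(a_i/\tilde a_i)\big|\Big\}\le C\eps^{1/d}.
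\]
For no $d$ can the exponent $1/d$ be increased, even if $C$ may depend on $d$.
\end{theorem}

The left-hand side in (a) is the Hausdorff distance between the two ellipsoids once their axes are aligned. Uniqueness and both upper bounds come from one estimate. Put
\[
P(u)=\prod_i(1+a_i^2u)=\sum_{j\ge0}s_ju^j,\qquad v_k=V_k(\cE)/\kappa_k .
\]

\begin{proposition}\label{P}
Let $0\le\eps<1$ and let $\cE,\tE\subset\ell^2$ be $(\eps,n)$-close. Then
\[
|s_j-\tilde s_j|\le C\,j\,\Big(n\eps+\frac1n\Big)\,v_j^2,\qquad 1\le j\le n .
\]
If both ellipsoids have the same dimension $d\le n$, the term $1/n$ can be omitted.
\end{proposition}

The proof uses the comparison matrix and the convexity lemma of \cite{MTY}. What we add is a bound for this matrix which is uniform in the dimension, and a maximum principle which replaces its inversion.

Section~\ref{S2} specializes Theorem~\ref{T1} to two and three ellipsoids. Section~\ref{S3} lists the known facts that we need, and Section~\ref{S4} contains the proofs.

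\section{Examples}\label{S2}

Let $r=1$, $A_0=I$ and $A_1=\diag(a_1^2,\dots,a_d^2)$. Then
\[
\Phi(t,z)=\tr(\Sigma Z^{-1})=\sum_i\frac{a_i^2}{(1+a_i^2t^2)(1+a_i^2z)},\qquad \det Z=\prod_j(1+a_j^2z),
\]
and Theorem~\ref{T1} becomes \eqref{gsz}.

Let $r=2$ and write $Y_{ij}=\Sigma_{ij}Z^{-1}$. Then
\[
\Phi=\tr Y_{11}\tr Y_{22}-\tr(Y_{11}Y_{22})-(\tr Y_{12})^2+2\tr(Y_{12}Y_{21})-\tr(Y_{12}^2).
\]
Thus all mixed volumes of three ellipsoids, the volume of their Minkowski sum, and all intrinsic volumes of a sum of two ellipsoids reduce to double integrals in every dimension. For instance,
\[
V(\cE_{A_0}[d-2],\cE_{A_1},\cE_{A_2})=\frac{4\kappa_{d-2}\det A_0}{d(d-1)}\int_0^\infty\!\!\int_0^\infty\frac{\Phi(t,0)\dd t_1\dd t_2}{\sqrt{\det(A_0+t_1^2A_1+t_2^2A_2)}} .
\]
For three unit balls in $\R^3$ we get $\Phi(t,0)=6/(1+|t|^2)$, and the right-hand side equals $4\pi/3$, as it should.

Finally, let $X$ be a $d\times d$ matrix with independent centered Gaussian columns, $k_i$ of which have covariance $A_i$. By \eqref{KZ} below, $\E|\det X|$ is $d!\,(2\pi)^{-d/2}$ times the expression in Theorem~\ref{T1}.

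\section{Basic facts from convex geometry and Gaussian calculus}\label{S3}

Let $X$ be a $d\times k$ matrix whose columns are independent centered Gaussian vectors with covariances $Q_1,\dots,Q_k$. By \cite[Theorem~1.1]{KZ12}, extended to singular covariances by continuity,
\begin{equation}\label{KZ}
V(\B[d-k],\cE_{Q_1},\dots,\cE_{Q_k})=\frac{(2\pi)^{k/2}(d-k)!\,\kappa_{d-k}}{d!}\,\E\sqrt{\det X^\top X}.
\end{equation}
In particular, $V_1(\cE)\le\sqrt{2\pi s_1}$.

For a $d$-dimensional ellipsoid and its polar $\cE^\circ$, whose semiaxes are $1/a_i$, we have \cite[Proposition~4.8]{KZ16}
\begin{equation}\label{dual}
v_k(\cE)=\sqrt{s_d}\;v_{d-k}(\cE^\circ).
\end{equation}
The sequence $k!V_k$ is log-concave \cite{McM}, and $k!\kappa_k=2^k\pi^{(k-1)/2}\Gamma(\frac{k+1}2)$ is log-convex. Hence $(v_k)$ is log-concave. So is $(s_k)$, by Newton's inequalities.

For $\cE\subset\ell^2$, the number $V_k(\cE)$ is the limit of $V_k$ of the truncations of $\cE$ to the first $d$ semiaxes. Indeed, if $K\subset\cE$ is finite-dimensional, then its coordinate projections lie in the truncations, and their intrinsic volumes tend to those of $K$.

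Let $\xi\sim N(0,D)$, let $T$ be a matrix and let $F\ge0$. Completing the square gives
\begin{equation}\label{tilt}
\E\big[F(\xi)e^{-|T\xi|^2/2}\big]=\frac{\E F(\xi')}{\sqrt{\det(I+TDT^\top)}},\qquad \xi'\sim N\big(0,\,D-DT^\top(I+TDT^\top)^{-1}TD\big).
\end{equation}
For symmetric $B_1,\dots,B_r$, expanding $\E\exp(\sum w_i\xi^\top B_i\xi)=\det(I-2\sum w_iB_iD)^{-1/2}$ gives Wick's formula
\begin{equation}\label{wick}
\E\prod_{i=1}^r\xi^\top B_i\xi=\sum_\tau\ \prod_{\text{cycles }(i_1\dots i_l)\text{ of }\tau}2^{l-1}\tr(B_{i_1}D\cdots B_{i_l}D).
\end{equation}

\section{Proofs}\label{S4}

\subsection{Proof of Theorem~\ref{T1}}
If every $A_i$ is replaced by $TA_iT^\top$ with $T$ invertible, then $\Phi$ is unchanged and both sides are multiplied by $|\det T|$. So let $A_0=I$. Put $k=d-k_0$, and let $X$ consist of $r$ blocks of independent columns, the $i$-th block containing $k_i$ columns with law $N(0,A_i)$. The standard Gaussian integral gives
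\[
(2\pi)^{k/2}\sqrt{\det X^\top X}=\int_{\R^k}\det(X^\top X)\,e^{-|Xv|^2/2}\dd v ,
\]
where both sides vanish if $X^\top X$ is singular. By \eqref{KZ}, the mixed volume equals
\[
\frac{k_0!\,\kappa_{k_0}}{d!}\int_{\R^k}\E\big[\det(X^\top X)\,e^{-|Xv|^2/2}\big]\dd v .
\]
An orthogonal transformation of the columns within a block preserves both the law of $X$ and $\det X^\top X$. Hence the expectation depends only on the norms $t_1,\dots,t_r$ of the blocks of $v$, and we may take $Xv=\sum t_i\xi_i$, where $\xi_i$ is the first column of block $i$. Polar coordinates in each block and \eqref{tilt} turn the integral into
\begin{equation}\label{polar}
\prod_{i=1}^rk_i\kappa_{k_i}\int_{(0,\infty)^r}\frac{\E\det X_t^\top X_t}{\sqrt{\det S}}\prod_{i=1}^rt_i^{k_i-1}\dd t .
\end{equation}
Here $X_t$ is obtained from $X$ by giving $(\xi_1,\dots,\xi_r)$ the law $N(0,\Sigma)$, independently of the other columns.

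The Gram determinant of vectors $x_1,\dots,x_k$ is the coefficient of $w_1\cdots w_k$ in the polynomial $\det(I+\sum_j w_jx_jx_j^\top)$, and this coefficient is linear in each matrix $x_jx_j^\top$. So averaging over the other columns replaces their matrices $x_jx_j^\top$ by the corresponding $A_i$. Moreover, the coefficient of $w_1\cdots w_r$ in $\det(Z+\sum w_i\xi_i\xi_i^\top)$ is $\det Z\cdot\det(\xi_i^\top Z^{-1}\xi_j)_{i,j}$. Therefore
\[
\E\det X_t^\top X_t=\prod_{i=1}^r(k_i-1)!\ [z_1^{k_1-1}\cdots z_r^{k_r-1}]\Big(\det Z\cdot\E\det(\xi_i^\top Z^{-1}\xi_j)_{i,j=1}^r\Big).
\]
With $\xi=(\xi_1,\dots,\xi_r)\in\R^{rd}$, the last determinant is $\sum_\sigma\sgn\sigma\prod_i\xi^\top B_{i\sigma(i)}\xi$. By \eqref{wick} its expectation is $\Phi(t,z)$. Substituting into \eqref{polar} proves the formula and the non-negativity of the integrand. \qed

\subsection{Proof of Theorem~\ref{T2}}
Each integration can create at most one power of a logarithm. We make this precise by the classical resolution argument for complex powers \cite{At}.

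\begin{lemma}\label{Lmel}
Let $g$ be semialgebraic on $(0,1)\times\R^n$, with $g(x,\cdot)$ integrable for each $x$, and let $G(x)=\int g(x,t)\dd t$. Let $\chi$ be smooth, equal to $1$ near $0$, and supported in a sufficiently small neighborhood of $0$. Then $\int_0^1\chi(x)x^{s-1}G(x)\dd x$ converges for large $\operatorname{Re}s$ and extends meromorphically to $\mathbb C$, with poles of order at most $n+1$.
\end{lemma}

\begin{proof}
We integrate $\chi(x)x^{s-1}y\,|\mathrm dx\wedge \mathrm dt|$ over the graph $\{y=g(x,t)\}$. Consider an irreducible component of the Zariski closure of the graph in $(\R\mathbb P^1)^{n+2}$. It contributes only if it has dimension $n+1$ and $y\,\mathrm dx\wedge\mathrm dt\not\equiv0$ on it. By Hironaka's theorem \cite{Hir}, it is birational to a compact real algebraic manifold on which $x$, $y$, the form $\mathrm dx\wedge\mathrm dt$ and the non-zero polynomials describing the graph are locally Laurent monomials times analytic units. In such local coordinates, each open orthant either lies over the graph or does not meet its preimage.

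Cover the compact set $\{x=0\}$ by finitely many such charts centered at its points, and take the support of $\chi$ small enough to be covered as well. A partition of unity writes our integral as a finite sum of terms
\[
\int_{(0,\infty)^{n+1}}\psi(w)\,U(w)^{s-1}\prod_{j=1}^{n+1}w_j^{\alpha_j(s-1)+\beta_j}\dd w .
\]
Here $\psi$ is smooth with compact support, $x=U(w)\prod w_j^{\alpha_j}$ with $U>0$ analytic, and $\alpha_j\ge0$ and $\beta_j$ are integers.

If $\alpha_j=0$, then on the face $\{w_j=0\}$ the function $x$ vanishes at the origin but not identically. So near a generic point of this face, $x$ and $w_j$ are part of a coordinate system, and the integrability of $g(x,\cdot)$ forces $\beta_j\ge0$. Hence each term converges for large $\operatorname{Re}s$. Repeated integration by parts in the variables with $\alpha_j>0$ gives the continuation, and each variable adds at most $1$ to the order of a pole.
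\end{proof}

Write $\R^d=\R^{r+1}\oplus F_0\oplus\dots\oplus F_r$ with $\dim F_i=k_i-1$, and let $e_0,\dots,e_r$ be the standard basis of $\R^{r+1}$. Let $A_i$ be the sum of the orthogonal projection onto $F_i$ and the following matrix on $\R^{r+1}$:
\[
A_0'=\diag(1,x^2,\dots,x^2),\qquad A_i'=e_0e_0^\top+e_ie_i^\top\quad(1\le i\le r).
\]
We apply \eqref{KZ} with $k=d$. The $F_i$-components of the columns of block $i$ form a standard Gaussian $(k_i-1)\times k_i$ matrix, independent of all other entries. Rotate the columns of the block so that the first column of this matrix vanishes. The determinant then factorizes, and the mixed volume equals a positive constant times $\E|\det X'|$, where $X'$ has independent columns with laws $N(0,A_i')$. With independent standard Gaussian variables $\gamma_i,g_i,h_i$,
\[
\det X'=h_1\cdots h_r\Big(\gamma_0-x\sum_{i=1}^r\gamma_ig_i/h_i\Big).
\]
Average over the $\gamma_i$ and substitute $\tau_i=|g_i/h_i|$. The mixed volume is then a positive constant times
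\[
\E\sqrt{1+x^2(\tau_1^2+\dots+\tau_r^2)}=1+\frac1{2\sqrt\pi}\int_0^\infty e^{-w}\big(1-F(wx^2)^r\big)\,w^{-3/2}\dd w,
\]
where the $\tau_i$ are now independent with density $(1+\tau^2)^{-3/2}$ on $(0,\infty)$, and $F(y)=\E e^{-y\tau_1^2}$.

In terms of Tricomi's function, $F(y)=\frac{\sqrt\pi}2U(\frac12,0,y)$. Hence $F(y)=\alpha(y)+y\beta(y)\log y$ with $\alpha,\beta$ analytic, $\alpha(0)=1$ and $\beta(0)=\frac12$; see \cite[\S13.2]{DLMF}. Thus, uniformly in $y>0$,
\[
1-F(y)^r=\sum_{j=1}^ry^jp_j(\log y)+O(y^{r+1/2}),
\]
with polynomials $p_j$ and $\deg p_r=r$. Integrating in $w$, we find that the mixed volume is
\begin{equation}\label{logs}
\sum_{j=0}^rx^{2j}q_j(\log x)+O(x^{2r+1}),\qquad \deg q_r=r ,
\end{equation}
with polynomials $q_j$.

Now add $x^{4r+2}I$ to each $A_i$. The matrices become positive definite. By monotonicity and multilinearity, the mixed volume changes by $O(x^{2r+1})$, so \eqref{logs} remains valid. The transform in Lemma~\ref{Lmel} therefore has a pole of order $r+1$ at $s=-2r$. Applying the lemma to $g(x,t)=f(A_0(x),\dots,A_r(x),t)$ gives $n\ge r$. \qed

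\subsection{Two lemmas on a single ellipsoid}
In this subsection $\cE$ is $d$-dimensional, $d<\infty$. Here and in the next subsection, functions of $u>0$ are regarded as functions of $\tau=\log u$. Primes denote derivatives in $\tau$, and integrals are taken in $\tau\in\R$.

Write $P_{<k}=\sum_{j<k}s_ju^j$ and $P_{\ge k}=P-P_{<k}$. For $0\le k\le d$ put
\[
\varphi_k=u^{-k/2}\sqrt P,\qquad
\ell_k^-=\frac{u^{-k/2}}{\sqrt P}\sum_{j<k}(k-j)s_ju^j,\qquad
\ell_k^+=\frac{u^{-k/2}}{\sqrt P}\sum_{j>k}(j-k)s_ju^j,
\]
and $T_k=u^{-k}P_{<k}$. Then
\begin{equation}\label{der}
\ell_k^+-\ell_k^-=2\varphi_k',\qquad T_k'=-\ell_k^-\varphi_k .
\end{equation}

The ratio $P_{\ge k}/P$ is the probability that at least $k$ of $d$ independent events with probabilities $a_i^2u/(1+a_i^2u)$ occur. Differentiating it gives
\begin{equation}\label{H}
\Big(\frac{P_{\ge k}}P\Big)'=\frac{u^kH_k}{P},\qquad\text{where}\quad H_k=\sum_i\frac{a_i^2s^{(i)}_{k-1}}{1+a_i^2u}.
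\end{equation}
So for $1\le k\le d$, formula \eqref{gsz} with $u=t^2$ takes the forms (cf.\ \cite{MTY})
\begin{equation}\label{forms}
2v_k=\int\frac{u^{k/2}H_k}{\sqrt P}=\int\varphi_k\Big(\frac{P_{\ge k}}P\Big)'=\int\frac{u^{-k/2}}{P^{3/2}}\sum_{i<k\le j}(j-i)s_is_ju^{i+j}.
\end{equation}
By \eqref{der}, the common integrand is
\begin{equation}\label{I}
I_k=-\varphi_k\Big(\frac{T_k}{\varphi_k^2}\Big)'=-\ell_k^--2\Big(\frac{T_k}{\varphi_k}\Big)'=-\ell_k^++2\Big(\varphi_k-\frac{T_k}{\varphi_k}\Big)'.
\end{equation}

\begin{lemma}\label{Lsize}
For $1\le k\le d$ and every $w>0$,
\begin{gather}
2v_k+\int_{u<w}\ell_k^++\int_{u>w}\ell_k^-=2\varphi_k(w),\label{split}\\
\tfrac12\inf\varphi_k\le v_k\le\inf\varphi_k,\qquad \sqrt{P(w)}\le2\sqrt2\,\max_{0\le j\le d}v_jw^{j/2}.\label{size}
\end{gather}
\end{lemma}

\begin{proof}
We have $T_k/\varphi_k\to0$ as $u\to\infty$ and $\varphi_k-T_k/\varphi_k\to0$ as $u\to0$. Integrating the last two expressions in \eqref{I} over $u>w$ and $u<w$, respectively, gives \eqref{split}. Hence $v_k\le\inf\varphi_k$. The lower bound for $v_k$ follows from \eqref{forms}, because $P_{\ge k}/P$ increases from $0$ to $1$.

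Given $w$, choose a median $j$, so that $P_{\ge j}(w)$ and $P_{<j+1}(w)$ are both at least $P(w)/2$. The function $u^{-j}P_{\ge j}$ is non-decreasing and $u^{-j}P_{<j+1}$ is non-increasing. So $\varphi_j^2\ge\varphi_j(w)^2/2$ everywhere, and $v_j\ge\varphi_j(w)/(2\sqrt2)$. This also holds for $j=0$, since $v_0=1=\inf\varphi_0$.
\end{proof}

In particular, by approximation, every ellipsoid in $\ell^2$ satisfies
\begin{equation}\label{cons}
v_j^2u^j\le P(u)\quad(u>0),\qquad \sum_ia_i^2=s_1\le4v_1^2=V_1(\cE)^2 .
\end{equation}
The next lemma and its proof are due to Myroshnychenko, Tatarko and Yaskin \cite{MTY}. We include the argument to keep the paper self-contained.

\begin{lemma}\label{Lconv}
For each $u>0$, the sequences $(\ell_k^-/v_k)_{k=0}^d$ and $(\ell_k^+/v_k)_{k=0}^d$ are convex.
\end{lemma}

\begin{proof}
Fix $1\le k<d$, and put $q=v_{k+1}/v_k$ and $\mathrm dm=\frac12u^{k/2}P^{-1/2}\dd\tau$. By \eqref{H}, $uH_{k+1}-H_k=s_k(P'/P-k)$. Its $m$-integral vanishes, since it is a multiple of $\int(u^{k/2}P^{-1/2})'$. So $\int uH_{k+1}\dd m=\int H_k\dd m=v_k$. Newton's inequalities give $s_k^{(i)}s_{k-1}\le s_{k-1}^{(i)}s_k$, whence $H_{k+1}\le(s_k/s_{k-1})H_k$. By the Cauchy--Schwarz inequality,
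\[
v_{k+1}^2=\Big(\int\sqrt u\,H_{k+1}\dd m\Big)^2\le\frac{s_k}{s_{k-1}}\,v_k^2 .
\]
Thus $s_j\ge q^2s_{j-1}$ for $1\le j\le k$, and so $P_{<k+1}\ge q^2uP_{<k}$.

Let $\Lambda_k=\sum_{j<k}(k-j)s_ju^j$, so that $\Lambda_{k+1}-\Lambda_k=P_{<k+1}$. Multiply the second difference of $\ell_k^-/v_k$ by $v_{k+1}u^{(k+1)/2}\sqrt P$. Since $(v_k)$ is log-concave, the result is at least
\[
\Lambda_{k+1}-2q\sqrt u\,\Lambda_k+q^2u\Lambda_{k-1}=(1-q\sqrt u)^2\Lambda_k+P_{<k+1}-q^2uP_{<k}\ge0 .
\]
For the second sequence use \eqref{dual}: the value of $\ell_k^+/v_k$ for $\cE$ at $u$ equals the value of $\ell^-_{d-k}/v_{d-k}$ for $\cE^\circ$ at $1/u$.
\end{proof}

\subsection{Proof of Proposition~\ref{P}}
It suffices to treat two $d$-dimensional ellipsoids with $n\le d<\infty$, and to show that $1/n$ can be omitted when $n=d$. Indeed, if one ellipsoid has dimension $d<n$, then so has the other, and we replace $n$ by $d$. Otherwise $v_1,\dots,v_n>0$. In that case we truncate both ellipsoids to $d>n$ semiaxes, make these positive by a small perturbation, and pass to the limit.

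Put $x_j=s_j-\tilde s_j$, $\psi_k=\varphi_k+\tilde\varphi_k$ and $L_k^\pm=\ell_k^\pm+\tilde\ell_k^\pm$. Then $L_k^+-L_k^-=2\psi_k'$. For $0\le k\le d$ and $1\le j\le d$ define
\[
M_{kj}=\frac1{2v_k}\int\frac{u^{j-k}}{\psi_k^2}\,L_k^-\quad(k\le j),\qquad
M_{kj}=\frac1{2v_k}\int\frac{u^{j-k}}{\psi_k^2}\,L_k^+\quad(k>j).
\]
These integrals converge and are non-negative. The weight $u^{j-k}\psi_k^{-2}=u^j(P^{1/2}+\tilde P^{1/2})^{-2}$ does not depend on $k$. For $k=j<d$ the two formulae agree, because $\int\psi_k'/\psi_k^2=0$. Set
\[
f_k=\sum_{j=1}^dM_{kj}x_j,\qquad y_k=\sum_{j=1}^dM_{kj}|x_j| .
\]
Note that $f_0=y_0=0$. Also $y_d=|f_d|$, because $L_d^+=0$.

\emph{Step 1: $f_k=1-\tilde v_k/v_k$.} Fix $1\le k\le d$ and drop this index. By \eqref{der}, the integrand of $2v_kf_k$ is
\[
J=\frac{L^-(\varphi^2-\tilde\varphi^2)+2\psi'(T-\tilde T)}{\psi^2}=-\ell^-+\tilde\ell^--2\Big(\frac{T-\tilde T}\psi\Big)'.
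\]
Here we used $L^-(\varphi-\tilde\varphi)=2(\ell^-\varphi-\tilde\ell^-\tilde\varphi)-(\ell^--\tilde\ell^-)\psi$. Comparing with \eqref{I}, we get
\[
I-\tilde I-J=-2\Big(\frac{T\tilde\varphi/\varphi-\tilde T\varphi/\tilde\varphi}{\psi}\Big)' .
\]
As $u\to0$, we have $T=\varphi^2+O(1)$ and $\tilde T=\tilde\varphi^2+O(1)$, so the numerator is bounded while $\psi\to\infty$. As $u\to\infty$, the numerator tends to $0$ and $\psi$ is bounded away from $0$. Hence $\int J=2v_k-2\tilde v_k$, as claimed. In particular, $|f_k|\le2\eps$ for $k\le n$.

\emph{Step 2: for $1\le k\le n$ with $k<d$,}
\begin{equation}\label{unif}
y_k\le C\qquad\text{and}\qquad |x_k|\le Cy_kv_k^2 .
\end{equation}
Let $m=\min\psi_k$. We first show that $m\le Cv_k$. Define $w$ by
\[
w^{-1/2}=\max(v_{k+1}/v_k,\ \tilde v_{k+1}/\tilde v_k).
\]
By log-concavity, both sequences $v_jw^{j/2}$ and $\tilde v_jw^{j/2}$ are non-increasing for $j\ge k$, and one of them is non-decreasing for $j\le k$. For $j\le k$ they agree up to a factor $e^{\eps}$. So all their terms are at most $e^{2\eps}v_kw^{k/2}$, and \eqref{size} gives $m\le\psi_k(w)\le4\sqrt2\,e^{2\eps}v_k$.

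Next let $b^+=\sum_{j\ge k}|x_j|u^{j-k}$ and $b^-=\sum_{j<k}|x_j|u^{j-k}$. Then
\[
2v_ky_k=\int\frac{L_k^-b^++L_k^+b^-}{\psi_k^2}.
\]
The function $b^+$ is non-decreasing, $b^-$ is non-increasing, and $b^++b^-\le\psi_k^2$. The function $\psi_k$ is convex in $\tau$ and tends to infinity at both ends; let it attain its minimum at $u=w_0$. For $u<w_0$ we have $b^+\le m^2$, so the integrand is at most $L_k^++2m^2|\psi_k'|/\psi_k^2$. For $u>w_0$ it is likewise at most $L_k^-+2m^2|\psi_k'|/\psi_k^2$. Since $\int|\psi_k'|/\psi_k^2=2/m$, identity \eqref{split} at $w_0$ gives $2v_ky_k\le2m+4m$. This is the first inequality in \eqref{unif}.

Finally, $L_k^-\ge-2\psi_k'$, so
\[
M_{kk}\ge\frac1{v_k}\int_{u<w_0}\frac{-\psi_k'}{\psi_k^2}=\frac1{v_km}.
\]
Together with $M_{kk}|x_k|\le y_k$, this gives the second inequality.

\emph{Step 3: the maximum principle.} Let $1\le k<n$ and $\gamma=e^{2\eps}$. Put
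\[
N_{kj}=\gamma(M_{k-1,j}+M_{k+1,j})-2M_{kj}.
\]
If $j\ne k$, all three entries can be written with the same choice of sign in $L^\pm$. We have
\[
\frac{L_k^\pm}{v_k}=\frac{\ell_k^\pm}{v_k}+\frac{\tilde v_k}{v_k}\cdot\frac{\tilde\ell_k^\pm}{\tilde v_k},
\qquad \frac{\tilde v_k}{v_k}\le\gamma\,\frac{\tilde v_{k\pm1}}{v_{k\pm1}} .
\]
So Lemma~\ref{Lconv}, applied to both ellipsoids, shows that $N_{kj}\ge0$ for $j\neq k$. Choose $\omega=\pm1$ with $\omega x_k=|x_k|$. Then
\[
\gamma(y_{k-1}+y_{k+1})-2y_k=\sum_jN_{kj}|x_j|\ge\omega\sum_jN_{kj}x_j=\omega\big(\gamma(f_{k-1}+f_{k+1})-2f_k\big)\ge-C\eps .
\]
All of $y_0,\dots,y_n$ are at most $C$, by \eqref{unif} and, when $n=d$, by $y_d=|f_d|$. Hence $y_{k-1}-2y_k+y_{k+1}\ge-C\eps$. Thus $y_k-\frac12C\eps k(n-k)$ is convex on $\{0,\dots,n\}$, and
\[
y_j\le\frac jn\,y_n+C\eps jn,\qquad 1\le j\le n.
\]
Here $y_n\le C$ in general, and $y_n\le2\eps$ if $n=d$. The second inequality in \eqref{unif} now proves the proposition for $j<d$. For $j=n=d$ use $|x_d|=|v_d^2-\tilde v_d^2|\le C\eps v_d^2$. \qed

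\subsection{Proof of Theorem~\ref{T3}}
If $\cE$ is finite-dimensional, \eqref{gsz} is already known; both sides vanish when $k$ exceeds the dimension. Otherwise apply \eqref{gsz} to the truncations and use dominated convergence, with the majorant $ks_kt^{k-1}\prod_{j\le k+1}(1+a_j^2t^2)^{-1/2}$.

If all intrinsic volumes agree, Proposition~\ref{P} with $\eps=0$ and $n\to\infty$ gives $s_j=\tilde s_j$ for all $j$. So the entire functions $P$ and $\tilde P$ coincide, and so do their zeros $-a_i^{-2}$, with multiplicities. \qed

\subsection{Proof of Theorem~\ref{T4}: the upper bounds}
(a) Normalize $V_1(\cE)=1$. By \eqref{cons}, $\sum a_l^2\le1$ and $\sum\tilde a_l^2\le2$. Put $N=\log(1/\eps)$. We may assume that $N$ is large and that $n=\lceil\eps^{-1/2}\rceil$.

For $j\le n$, Proposition~\ref{P} and \eqref{cons} give $|s_j-\tilde s_j|u^j\le C\sqrt\eps\,j2^{-j}P(2u)$. For $j>n$ we use $|s_j-\tilde s_j|u^j\le2^{-j}(P(2u)+\tilde P(2u))$. Summing over $j$,
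\[
|P(z)-\tilde P(z)|\le Ce^{-N/2}e^{4|z|},\qquad z\in\mathbb C .
\]

Let $\rho^2=24/N$ and $|\operatorname{Im}w|\ge\rho$. Then $|1-a^2/w^2|\ge e^{-2a^2/\rho^2}$ for all $a\ge0$. For $a\le|w|/2$ this is clear. For $a>|w|/2$ it follows from $|w-a||w+a|\ge\rho|w|$, which bounds the left-hand side below by $\rho/(2a)$. Consequently,
\[
\big|\tilde P(-w^{-2})/P(-w^{-2})-1\big|\le Ce^{-N/2+6/\rho^2}=Ce^{-N/4}.
\]
The function $R(w)=\sum_l\big(\Log(1-\tilde a_l^2/w^2)-\Log(1-a_l^2/w^2)\big)$ is an analytic logarithm of this ratio outside $[-2,2]$, and it vanishes at infinity. So $|R|\le Ce^{-N/4}$ for $|\operatorname{Im}w|\ge\rho$.

Let $f$ be an even real entire function with $f(0)=0$ and with $f'$ bounded on horizontal strips. Then $f(a)=-\frac1{4\pi i}\oint f'(w)\Log(1-a^2/w^2)\dd w$. Integrating over long rectangles of height $2\rho$ gives
\begin{equation}\label{test}
\Big|\sum_lf(a_l)-\sum_lf(\tilde a_l)\Big|\le Ce^{-N/4}\int_\R|f'(x+i\rho)|\dd x .
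\end{equation}

Fix an index $j$ and let $\Delta=|a_j-\tilde a_j|$. We may assume that $\Delta\ge N^{-2}$. We take $a_j>\tilde a_j$; the other case is identical, since below we use only that both sums of squares are at most $2$. Put $\beta=4/\Delta$ and $M=\lceil4\log N\rceil$. Let $K$ be the probability density proportional to $(\sin\beta x/\beta x)^{2M}$. Considering $|\beta x|\le M^{-1/2}$ shows that the normalizing factor is at most $\beta\sqrt M$. Hence
\[
\eta_1:=\sup_{|x|\ge\Delta/2}K(x)\le\beta\sqrt M\,4^{-M},\qquad \eta_2:=\int_{|x|\ge\Delta/2}K(x)\dd x\le4^{1-M}.
\]
Take
\[
f(x)=\Big(\int_{-x}^xK\Big(y-\frac{a_j+\tilde a_j}2\Big)\dd y\Big)^2 .
\]
Then $0\le f\le1$ on $\R$. Moreover $f\ge1-2\eta_2$ on $[a_j,\infty)$, and $f(x)\le4\eta_1^2x^2$ on $[0,\tilde a_j]$. Since $j\le2/\Delta^2$, for large $N$ we get
\[
\sum_lf(a_l)-\sum_lf(\tilde a_l)\ge j(1-2\eta_2)-(j-1)-8\eta_1^2\ge\tfrac12 .
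\]
On the other hand, $|K(x+iy)|\le\beta\sqrt M\,e^{2M\beta\rho}\min(1,|\beta x|^{-2})$ for $|y|\le\rho$. This gives $\int|f'(x+i\rho)|\dd x\le CMe^{6M\beta\rho}$. Now \eqref{test} forces $6M\beta\rho\ge N/8$, that is,
\[
\Delta\le CM\rho/N\le CN^{-3/2}\log N .
\]

(b) By Proposition~\ref{P} and \eqref{cons}, $|P(z)-\tilde P(z)|\le\eta P(|z|)$ with $\eta=Cd^3\eps$. If $e^{2\tau}$ lies strictly between $a_i^{-2}$ and $\tilde a_i^{-2}$, then $P$ and $\tilde P$ have different numbers of zeros in the disc $|z|<e^{2\tau}$. By Rouch\'e's theorem, $|P(z)|\le\eta P(e^{2\tau})$ at some point of its boundary. The minimum of $|P|$ on that circle is attained at $-e^{2\tau}$, so
\[
\prod_{l=1}^d|\tanh(\tau+\log a_l)|\le\eta .
\]
This holds for all $\tau$ in an interval of length $h=\min\{1,|\log(a_i/\tilde a_i)|\}$. Since $|\tanh y|\ge\frac12\min(|y|,1)$, the logarithm of each factor has mean at least $\log(h/4e)$ over this interval. Hence $h\le4e\,\eta^{1/d}\le C\eps^{1/d}$. \qed

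\subsection{Proof of Theorem~\ref{T4}: sharpness}
Let $\mu,\tilde\mu\in[-1,1]^d$ be non-increasing vectors with equal power sums of orders $1,\dots,N$. Their elementary symmetric functions $e_m$ then agree for $m\le N$. For $0<h\le\frac12$ put $a_l^2=1+h\mu_l$ and $\tilde a_l^2=1+h\tilde\mu_l$. From $P(u)=\sum_mh^me_m(\mu)u^m(1+u)^{d-m}$ we obtain
\[
|s_j-\tilde s_j|\le2\binom dj\sum_{m>N}\binom jmh^m\le2^{d+1}h^{N+1}\binom dj,
\]
while $s_j,\tilde s_j\ge2^{-d}\binom dj$. The last formula in \eqref{forms} now gives
\begin{equation}\label{forward}
\big|\log\big(V_k(\cE)/V_k(\tE)\big)\big|\le\tfrac72\max_j|\log(s_j/\tilde s_j)|\le7\cdot4^dh^{N+1},\qquad 1\le k\le d .
\end{equation}

For (b), let $\mu$ and $\tilde\mu$ list the points, with multiplicities, at which the Chebyshev polynomial of degree $d$ equals $1$ and $-1$, respectively. Then we may take $N=d-1$. As $h\to0$ the semiaxes differ by order $h$, while \eqref{forward} is $O(h^d)$.

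For (a) we need a pair whose ordered entries are further apart.

\begin{lemma}\label{Lgap}
There is an absolute constant $C_0$ with the following property. For every large $N$ there are $d\le C_0N$ and non-increasing $\mu,\tilde\mu\in[-1,1]^d$, with equal power sums of orders $1,\dots,N$, such that $\max_l|\mu_l-\tilde\mu_l|\ge cN^{-1}\log N$.
\end{lemma}

\begin{proof}
Let $\alpha=(\log N)/(2N)$ and $t=\cosh\alpha$. Consider the signed measure
\[
\sigma=\delta_t-\frac{e^{N\alpha}}\pi\,\frac{\sin(N\arccos y)}{t-y}\,\mathbf 1_{[-1,1]}(y)\dd y .
\]
Its total mass is $0$, because $\sin\theta/(t-\cos\theta)=2\sum_{n\ge1}e^{-n\alpha}\sin n\theta$. It also annihilates $(t-y)q(y)$ whenever $\deg q\le N-2$, because $\sin(N\arccos y)$ is orthogonal to such $q$ on $[-1,1]$. So $\sigma$ annihilates all polynomials of degree at most $N-1$. Its total variation is at most $1+\sqrt N\log\frac{t+1}{t-1}\le CN$.

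The function $g(y)=\sigma((y,\infty))$ is therefore orthogonal to all polynomials of degree at most $N-2$. It equals $1$ on $[1,t)$, vanishes outside $[-1,t)$, and has $N$ intervals of monotonicity in $[-1,1]$.

We round $g$ to integer values by the classical argument from Markov's moment problem \cite{KN}. The moment vectors, of orders $0,\dots,N-1$, of measurable functions $[-1,1]\to[0,1]$ form a compact convex set. Move the moment vector of $g-\lfloor g\rfloor$ along the last coordinate until it reaches the boundary. A boundary point maximizes a non-zero linear functional, so it is the moment vector of $\mathbf 1_{\{Q>0\}}$ for some non-zero polynomial $Q$ of degree at most $N-1$.

Put $\nu=\lfloor g\rfloor+\mathbf 1_{\{Q>0\}}$ on $[-1,1]$ and $\nu=g$ elsewhere, and make $\nu$ right-continuous. This is a compactly supported integer-valued step function. Its variation is at most $CN$, and it is orthogonal to all polynomials of degree at most $N-2$. List its downward jumps as $y_1,\dots,y_D$ and its upward jumps as $\tilde y_1,\dots,\tilde y_D$, with multiplicities. Then $D\le CN$, and the two lists have equal power sums of orders at most $N-1$. The first list contains $t$, while the second lies in $[-1,1]$.

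Let $\mu$ consist of the $2D$ numbers $\pm\sqrt{(t-y_l)/3}$ in non-increasing order, and define $\tilde\mu$ likewise. Their power sums agree up to order $2N-1$. Finally, $\mu_D=0$ and $\tilde\mu_D\ge\sqrt{(t-1)/3}\ge\alpha/\sqrt6$.
\end{proof}

Apply Lemma~\ref{Lgap} with $N=\lceil\log(1/\eps)\rceil$, or with a large absolute constant if this number is too small, and take $h=4^{-C_0}/7$. The right-hand side of \eqref{forward} is at most $7^{-N}\le\eps$. Both ellipsoids are $d$-dimensional, so they are $(\eps,n)$-close for all $n$. At the same time,
\[
\max_l|a_l-\tilde a_l|\ge cN^{-1}\log N,\qquad V_1(\cE)\le\sqrt{2\pi s_1}\le C\sqrt N .
\]
This is the reverse inequality in (a). \qed

\end{document}
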